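\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Lop}{\mathcal L}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\dd}{\mathrm d}
\numberwithin{equation}{section}

\begin{document}

\title{Green function energy and compactness in rational moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Fletcher and Krishtal that the optimal centered Sobolev trace constant $A_f$ is continuous and proper on the moduli space of rational maps of degree $d\ge2$. When the equilibrium measure has center of mass zero, testing the trace inequality on the Green function times the three coordinate functions bounds the Dirichlet energy of an explicit potential of $f$. Fatou's lemma then gives compactness. No degeneration theorem, capacity estimate, or transfer operator is needed. The argument also determines $A_f$ from the coefficients of the conjugates of $f$, up to absolute constants.
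\end{abstract}

\maketitle

\section{Introduction}

Under a rational map $f$ of degree $d\ge2$ with its equilibrium measure, a $W^{1,2}$ observable decorrelates from bounded ones at the rate $d^{-k/2}$ \cite{DNS07,DS06}. Fletcher and Krishtal \cite{FK26} identified the best constant $A_f$ in front of this rate. Their main theorem says that $A_f$ stays bounded on a family exactly when the family stays in a compact part of moduli space.

Their proof studies weak limits of equilibrium measures along degenerating sequences. We replace that analysis by one inequality for a single map: in suitable coordinates, $A_f$ controls the Dirichlet energy of $\log(|P|^2+|Q|^2)$ on the sphere, where $f=P/Q$. This energy is infinite as soon as $P$ and $Q$ share a zero, so a bound on $A_f$ keeps $f$ away from the boundary of the space of rational maps.

\subsection{The trace constant and rational moduli}

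Identify $\mathbb P^1$ with the unit sphere $S^2\subset\R^3$, and let $m$ be its area measure, scaled to have mass one. Write $\nu(v)=\int v\,\dd\nu$ and
\[
 E(v)=\left(\int|\dd v|^2\,\dd m\right)^{1/2},
 \qquad \Dcal=C(S^2)\cap W^{1,2}(S^2).
\]
Test functions may be taken real or complex throughout. For a Borel probability measure $\nu$, let $A(\nu)\in[0,\infty]$ be the least constant in the trace inequality
\begin{equation}\label{eq:trace}
 \norm{v-\nu(v)}_{L^1(\nu)}\le A(\nu)E(v),\qquad v\in\Dcal.
\end{equation}
Let $\Rat_d$ be the space of rational maps of degree $d$, topologized by their coefficients. For $f\in\Rat_d$ with equilibrium measure $\mu_f$, put $A_f=A(\mu_f)$. We write $f^h=h\circ f\circ h^{-1}$ for $h\in\mathrm{PSL}_2(\C)$, and give the set $\mathcal M_d$ of conjugacy classes the quotient topology.

\begin{theorem}[{\cite[Theorem 1.1]{FK26}}]\label{thm:moduli}
Let $d\ge2$. The constant $A_f$ is finite, depends only on $[f]\in\mathcal M_d$, and is continuous on $\mathcal M_d$. For each $C>0$ the set
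\[
 \mathcal K_{d,C}=\{[f]\in\mathcal M_d:A_f\le C\}
\]
is compact. Hence $A_f$ is proper on $\mathcal M_d$, and it is bounded on a family $\mathcal F\subset\Rat_d$ if and only if the image of $\mathcal F$ in $\mathcal M_d$ is relatively compact.
\end{theorem}

The proof in \cite{FK26} moves the conformal barycenter \cite{DE86} of each measure to the origin. It then invokes the theorem of DeMarco and Faber \cite{DF14} that the limit measures of a degenerating sequence are atomic; the single atom provided by DeMarco \cite[Theorem 1]{DeM05} would also suffice. Finally, logarithmic cutoffs at an atom show that the trace constants diverge. We keep the normalization and dispense with the other two steps.

\subsection{An energy comparison}

A lift of $f\in\Rat_d$ is a pair $F=(P,Q)$ of homogeneous polynomials of degree $d$ with $f=[P:Q]$. With the Euclidean norm on $\C^2$, set
\begin{equation}\label{eq:u}
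 u_F([Z])=\frac1d\log\frac{\norm{F(Z)}^2}{\norm{Z}^{2d}}.
\end{equation}
This is a smooth function on $S^2$. Another lift changes it by a constant, so we also denote it by $u_f$. Call a probability measure $\nu$ \emph{barycentered} if $\int x\,\dd\nu(x)=0$ in $\R^3$.

\begin{theorem}\label{thm:comparison}
Let $d\ge2$ and $f\in\Rat_d$. Then $A_f\le1+7E(u_f)$. If $\mu_f$ is barycentered, then
\begin{equation}\label{eq:key}
 E(u_f)\le5A_f.
\end{equation}
Consequently, for every $f\in\Rat_d$,
\begin{equation}\label{eq:two-sided}
 \frac15\inf_hE(u_{f^h})\le A_f\le1+7\inf_hE(u_{f^h}).
\end{equation}
\end{theorem}

The number $E(u_f)$ equals the Jacobian discrepancy $b_f$ of \cite{FK26}, and the upper bound is, apart from constants, \cite[Proposition 3.3]{FK26}. It is observed in \cite[Section 7.2]{FK26} that $b_f$ can be unbounded on a single conjugacy class. The new point is the reverse bound \eqref{eq:key}, which shows that a poor choice of coordinates is the only way for $b_f$ to be much larger than $A_f$.

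The ingredients have the following sources. The Green function is that of Hubbard and Papadopol \cite{HP94}, and the use of $W^{1,2}$ goes back to \cite{DNS07,DS06}. Lemma~\ref{lem:stability} and the geometric tail estimate behind continuity come from \cite[Section 6.1]{FK26}. The normalization is Hersch's \cite{Her70}; DeMarco \cite{DeM07} used barycentered equilibrium measures to study moduli space. The device of multiplying a function by the coordinates of the sphere under a center of mass condition is borrowed from work on sharp Sobolev inequalities, in particular that of Frank and Lieb \cite{FL12}. Jacobs \cite{Jac18} studied the mean of $u_F$, rather than its energy, along conjugacy classes and related its minimizers to barycenters.

\subsection{The mixing norm and the plan of the proof}

Section~\ref{sec:energy} treats the energies of $u_f$ and of the Green function. Section~\ref{sec:trace} contains three short facts about measures on the sphere, the central one being Proposition~\ref{prop:barycentered}. Section~\ref{sec:moduli} combines them to prove Theorems~\ref{thm:comparison} and \ref{thm:moduli}. From complex dynamics we use only the following classical facts \cite{FLM83,Lyu83}: $\mu_f$ is the weak limit of $d^{-k}(f^k)^*m$, it has no atoms, and $\mu_{f^h}=h_*\mu_f$.

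Section~\ref{sec:mixing} is a supplement on which the rest does not depend. It proves that $A_f$ is the exact mixing prefactor, in the uniformly quasiregular generality of \cite[Theorem 1.2]{FK26}.

\section{The energy of the Green function}\label{sec:energy}

We compare the potential $u_f$ with the potential of $\mu_f$, and then show that its energy detects degeneration. Put $r=d^{-1/2}$. Conformality and the degree formula give
\begin{equation}\label{eq:scaling}
 E(v\circ\phi)=\sqrt{\deg\phi}\,E(v)
\end{equation}
for a nonconstant rational map $\phi$ and smooth $v$. By smoothing, $v\circ\phi\in\Dcal$ and \eqref{eq:scaling} holds for all $v\in\Dcal$.

\begin{lemma}\label{lem:green}
For $f\in\Rat_d$, the Green function $g_f=\sum_{k\ge0}d^{-k}u_f\circ f^k$ belongs to $\Dcal$, and
\begin{gather}
 \mu_f(v)-m(v)=-\int\ip{\dd v}{\dd g_f}\,\dd m,\qquad v\in\Dcal,\label{eq:green}\\
 (1-r)E(g_f)\le E(u_f)\le(1+r)E(g_f).\label{eq:u-g}
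\end{gather}
If $f_j\to f$ in $\Rat_d$, then $E(g_{f_j}-g_f)\to0$.
\end{lemma}

\begin{proof}
The $k$th term of the series has supremum norm at most $d^{-k}\norm{u_f}_\infty$. By \eqref{eq:scaling},
\begin{equation}\label{eq:terms}
 E(d^{-k}u_f\circ f^k)=r^kE(u_f).
\end{equation}
So the series converges both uniformly and in $W^{1,2}$.

In a stereographic coordinate, the Laplacian of the unit sphere satisfies $\Delta\log(1+|z|^2)=1$. Hence $\Delta\log(1+|f|^2)$ is the spherical Jacobian $J_f$ away from the poles of $f$, and $\Delta u_F=J_f/d-1$ on $S^2$. The first $k$ terms of the series telescope to $u_{F^k}$, where the iterate $F^k$ is a lift of $f^k$. The formula for the Laplacian, applied to $F^k$, gives $d^{-k}(f^k)^*m=(1+\Delta u_{F^k})m$. Integrate $v$ against this identity, integrate by parts, and let $k\to\infty$ to obtain \eqref{eq:green}.

Since $u_f=g_f-d^{-1}g_f\circ f$ and $E(d^{-1}g_f\circ f)=rE(g_f)$, the triangle inequality gives \eqref{eq:u-g}.

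If $f_j\to f$, choose convergent lifts. Each term of the series depends smoothly on the coefficients and the point, so it converges in $C^1(S^2)$ as $j\to\infty$. In particular $E(u_{f_j})$ is bounded, and by \eqref{eq:terms} the tails have small energy uniformly in $j$. Thus $E(g_{f_j}-g_f)\to0$.
\end{proof}

\begin{lemma}\label{lem:fatou}
For each $R>0$, the set $\{f\in\Rat_d:E(u_f)\le R\}$ is compact.
\end{lemma}

\begin{proof}
Take a sequence in this set, and choose lifts $F_j$ whose coefficient vectors have norm one. Along a subsequence, $F_j\to F=(P,Q)\ne0$. Off the finitely many common zeros of $P$ and $Q$, formula \eqref{eq:u} defines $u_F$, and $\dd u_{F_j}\to\dd u_F$ pointwise. By Fatou's lemma, $\int|\dd u_F|^2\,\dd m\le R^2$.

Near a common zero of order $\ell\ge1$, in a holomorphic coordinate $z$ centered there, $u_F$ is the sum of $(2\ell/d)\log|z|$ and a smooth function. This is impossible because $1/|z|$ is not square integrable at $0$. So $F$ is a lift of a map in $\Rat_d$, and that map lies in the set.
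\end{proof}

\section{The trace constant of a measure}\label{sec:trace}

This section involves no dynamics. We show that $A(\nu)$ is controlled by the distance from $\nu$ to $m$ dual to the energy, and that the converse holds after a M\"obius normalization. The first nonzero eigenvalue of $-\Delta$ on $S^2$ is $2$, so
\begin{equation}\label{eq:poincare}
 2\norm{v-m(v)}_{L^2(m)}^2\le E(v)^2,\qquad v\in\Dcal.
\end{equation}
In particular, $A(m)\le1$.

\begin{lemma}\label{lem:stability}
Let $\nu,\nu'$ be probability measures with $|\nu(v)-\nu'(v)|\le\delta E(v)$ for all $v\in\Dcal$. Then $A(\nu)\le A(\nu')+2\delta$.
\end{lemma}

\begin{proof}
The function $w=|v-\nu'(v)|$ lies in $\Dcal$ and has $E(w)\le E(v)$. Therefore
\[
 \norm{v-\nu(v)}_{L^1(\nu)}\le\nu(w)+\delta E(v)
 \le\nu'(w)+2\delta E(v)\le(A(\nu')+2\delta)E(v).\qedhere
\]
\end{proof}

The trace inequality sees only oscillation, whereas the converse requires control of the mean $\nu(v)$. For a barycentered measure, this mean is a sum of three covariances, and these are controlled by oscillation.

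\begin{proposition}\label{prop:barycentered}
If $\nu$ is barycentered and $A(\nu)<\infty$, then
\[
 |\nu(v)-m(v)|\le\sqrt6\,A(\nu)E(v),\qquad v\in\Dcal.
\]
\end{proposition}

\begin{proof}
We may assume $m(v)=0$. The coordinate functions $x_1,x_2,x_3$ satisfy $\sum x_i^2=1$ and $\nu(x_i)=0$, so
\[
 \nu(v)=\sum_{i=1}^3\int x_i\,\big(x_iv-\nu(x_iv)\big)\,\dd\nu.
\]
Since $|x_i|\le1$, \eqref{eq:trace} gives $|\nu(v)|\le A(\nu)\sum E(x_iv)$. On the sphere, $\sum x_i\,\dd x_i=0$ and $\sum|\dd x_i|^2=2$. The product rule and \eqref{eq:poincare} now yield
\[
 \sum_{i=1}^3E(x_iv)^2=E(v)^2+2\norm{v}_{L^2(m)}^2\le2E(v)^2.
\]
By Cauchy--Schwarz, $\sum E(x_iv)\le\sqrt6\,E(v)$.
\end{proof}

Only the existence of a barycentered image is needed, and we recall its standard proof.

\begin{lemma}[Hersch]\label{lem:hersch}
If a probability measure $\nu$ on $S^2$ has no atoms, then $h_*\nu$ is barycentered for some $h\in\mathrm{PSL}_2(\C)$.
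\end{lemma}

\begin{proof}
For $a\in\R^3$ with $|a|<1$, the map
\[
 h_a(x)=a+(1-|a|^2)\frac{x+a}{|x+a|^2}
\]
is a M\"obius transformation of $S^2$. It preserves orientation because $h_0$ is the identity. As $a\to b\in S^2$, we have $h_a(x)\to b$ for every $x\ne-b$. Since $\nu$ has no atoms, dominated convergence shows that $\Phi(a)=\int h_a\,\dd\nu$ extends continuously to the closed ball, with $\Phi(b)=b$ on $S^2$. If $\Phi$ had no zero, $\Phi/|\Phi|$ would retract the ball onto its boundary. So $\Phi(a)=0$ for some $|a|<1$, and we take $h=h_a$.
\end{proof}

\section{Compactness in rational moduli}\label{sec:moduli}

We now apply Proposition~\ref{prop:barycentered} to the Green function. Two preliminary observations are needed. First, for $h\in\mathrm{PSL}_2(\C)$, composition with $h$ is a bijection of $\Dcal$ that preserves $E$, by \eqref{eq:scaling}. Since $\mu_{f^h}=h_*\mu_f$, it follows that
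\begin{equation}\label{eq:invariance}
 A_{f^h}=A_f.
\end{equation}
Second, by Lemma~\ref{lem:hersch}, every conjugacy class contains a map whose equilibrium measure is barycentered.

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
By \eqref{eq:green}, $|\mu_f(v)-m(v)|\le E(g_f)E(v)$. Lemma~\ref{lem:stability}, \eqref{eq:u-g}, and $r\le1/\sqrt2$ give
\[
 A_f\le A(m)+2E(g_f)\le1+\frac{2}{1-r}E(u_f)\le1+7E(u_f).
\]
In particular, $A_f$ is finite. If $\mu_f$ is barycentered, take $v=g_f$ in \eqref{eq:green} and in Proposition~\ref{prop:barycentered}:
\[
 E(g_f)^2=m(g_f)-\mu_f(g_f)\le\sqrt6\,A_fE(g_f).
\]
By \eqref{eq:u-g}, $E(u_f)\le(1+r)\sqrt6\,A_f\le5A_f$. The two observations above now give \eqref{eq:two-sided}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moduli}]
Finiteness was just proved. For $f_1,f_2\in\Rat_d$, \eqref{eq:green} and Lemma~\ref{lem:stability} give
\[
 |A_{f_1}-A_{f_2}|\le2E(g_{f_1}-g_{f_2}).
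\]
So $A_f$ is continuous on $\Rat_d$ by Lemma~\ref{lem:green}, and by \eqref{eq:invariance} it descends to a continuous function on $\mathcal M_d$. In particular, $\mathcal K_{d,C}$ is closed.

Each class in $\mathcal K_{d,C}$ has a representative $f$ with $\mu_f$ barycentered, and \eqref{eq:key} gives $E(u_f)\le5C$. Thus $\mathcal K_{d,C}$ is a closed subset of the image in $\mathcal M_d$ of $\{f:E(u_f)\le5C\}$. That image is compact by Lemma~\ref{lem:fatou}, and hence so is $\mathcal K_{d,C}$.

The preimage of a compact subset of $\R$ is closed and contained in some $\mathcal K_{d,C}$, which proves properness. If $A_f\le C$ on $\mathcal F$, the closure of the image of $\mathcal F$ lies in $\mathcal K_{d,C}$ and is compact. Conversely, if that closure is compact, the continuous function $A_f$ is bounded on it.
\end{proof}

\section{The exact mixing norm}\label{sec:mixing}

This section recovers the interpretation of $A_f$ as a mixing constant. The argument is that of \cite{FK26}, except that \eqref{eq:mean} below is obtained by truncating the Jacobian, without using its higher integrability.

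Let $M$ be a closed, connected, oriented Riemannian $n$-manifold, $n\ge2$, with normalized volume $m$. Let $f\colon M\to M$ be uniformly quasiregular of degree $d\ge2$. Fix a boundedly elliptic measurable conformal structure $G$ of determinant one that is invariant: $Df^{\mathsf T}(G\circ f)Df=J_f^{2/n}G$ almost everywhere. In this section,
\[
 E(v)=\left(\int|\dd v|_G^n\,\dd m\right)^{1/n},\qquad
 \Dcal=C(M)\cap W^{1,n}(M),\qquad r=d^{-1/n}.
\]
The transfer operator is $\Lop v(y)=d^{-1}\sum_{f(x)=y}i(x,f)v(x)$, where $i(x,f)$ is the local index. The equilibrium measure $\mu$ of Okuyama and Pankka \cite{OP14} has no atoms and satisfies $\mu(v)=\lim_km(\Lop^kv)$ for continuous $v$. Define $A_f=A(\mu)$ by \eqref{eq:trace}.

\begin{theorem}[{\cite[Theorem 1.2]{FK26}}]\label{thm:mixing}
Restriction on $\Dcal$ extends to a bounded map $W^{1,n}(M)\to L^1(\mu)$. Moreover $0<A_f<\infty$, and for every integer $k\ge0$,
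\[
 \sup_{v\in\Dcal,\ E(v)\le1}\norm{\Lop^kv-\mu(v)}_{L^1(\mu)}=A_fd^{-k/n}.
\]
\end{theorem}

We use the following standard properties of quasiregular maps \cite{HKM93,Ric93}. The Jacobian is positive almost everywhere, and $m(\Lop w)=d^{-1}m(wJ_f)$ for Borel $w\ge0$. Off a closed null set, $f$ has $d$ local inverse branches, which are quasiconformal. Composition with $f$ or with these branches preserves the local $W^{1,n}$ class and obeys the chain rule. Finally, $\Lop\Dcal\subset\Dcal$ \cite[Lemmas 14.30 and 14.31]{HKM93}.

\begin{proof}
Let $v\in\Dcal$. Invariance of $G$ gives $|\dd(v\circ f)|_G^n=(|\dd v|_G^n\circ f)J_f$. The same identity for the inverse branches, together with Jensen's inequality, gives $|\dd\Lop v|_G^n\le\Lop(|\dd v|_G^n/J_f)$ almost everywhere. Integrating,
\begin{equation}\label{eq:pair}
 E(v\circ f)=r^{-1}E(v),\qquad E(\Lop v)\le rE(v).
\end{equation}

The Poincar\'e inequality says that $S=A(m)$ is finite. Choose $N$ with $\int_{\{J_f>N\}}J_f\,\dd m\le1/2$, and let $Y$ be the set of points having no preimage in $\{J_f>N\}$. Off $Y$ we have $\Lop\mathbf1_{\{J_f>N\}}\ge1/d$, so $m(Y)\ge1/2$. If $m(v)=0$ and $c=m(\Lop v)$, then
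\[
 \frac{|c|}2\le\int_Y|\Lop v-c|\,\dd m+\int_Y|\Lop v|\,\dd m
 \le SE(\Lop v)+\frac Nd\norm{v}_{L^1(m)}\le(1+N)SE(v).
\]
Since $\Lop1=1$, with $b=2(1+N)S$ we obtain
\begin{equation}\label{eq:mean}
 |m(\Lop v)-m(v)|\le bE(v),\qquad v\in\Dcal.
\end{equation}
Apply this to each $\Lop^kv$ and sum, using \eqref{eq:pair}, to get $|\mu(v)-m(v)|\le bE(v)/(1-r)$. The proof of Lemma~\ref{lem:stability} applies unchanged and gives $A_f\le S+2b/(1-r)$. Thus $\norm{v}_{L^1(\mu)}\le|m(v)|+C'E(v)$ on $\Dcal$ for a constant $C'$, and density of $\Dcal$ gives the bounded extension. The support of $\mu$ contains two distinct points. A smooth function equal to $0$ near one and to $1$ near the other shows that $A_f>0$.

By \eqref{eq:pair} and the identity $\Lop^k(w\circ f^k)=w$, the operator $\Lop^k$ maps $\{v\in\Dcal:E(v)\le1\}$ onto $\{w\in\Dcal:E(w)\le r^k\}$. Also $\mu(\Lop^kv)=\mu(v)$, by the limit formula for $\mu$. The supremum in the theorem is therefore the supremum of $\norm{w-\mu(w)}_{L^1(\mu)}$ over $E(w)\le r^k$, which is $A_fr^k$.
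\end{proof}

\end{document}
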